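# Square-zero obstruction theory without connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan embedded the modules over a square-zero extension $R\to A$ into the category of $A$-modules equipped with a null-homotopy of an obstruction map. His theorem describes the image by an orthogonality condition, and gives a lifting criterion under connectivity hypotheses. We determine the image explicitly, with no such hypotheses: the lifts of any $A$-module $X$ correspond bijectively to the solutions of one linear and one quadratic equation in the abelian group $[X,A\otimes_RX]$. More generally, along a nilpotent thickening of length $n$, a descent datum in the homotopy $n$-category produces a lift. We also treat arbitrary pullback squares of algebras. Examples show that the classical obstruction does not suffice, even over a 12-dimensional algebra, that the quadratic equation is needed, and that the bound $n$ is optimal for effectivity.

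## 1. Introduction

### 1.1. Setting

As in [Bar], fix a stable presentably monoidal ∞-category $\mathcal A$ and a stable presentable left $\mathcal A$-module $\mathcal M$. For example, both may be spectra. *Algebra* means $\mathbb E_1$-algebra in $\mathcal A$. We write $\mathcal M_T=\mathrm{LMod}_T(\mathcal M)$, $f_!$ for base change along $f$, and $[-,-]$ for homotopy classes of maps.

For an algebra map $R\to A$, let
$$L=A\otimes_R-:\mathcal M_R\rightleftarrows\mathcal M_A:G$$
be the base change adjunction, with unit $\nu$ and counit $\varepsilon$. Put $C=LG$ and $\Delta=L\nu G:C\to C^2$. A *lift* of $X\in\mathcal M_A$ is an $R$-module $N$ with an equivalence $\phi:LN\simeq X$. Lifts form a space $\mathrm{Lift}(X)$.

The *square-zero extension* of $A$ by a bimodule $I$, classified by a derivation $\eta:A\to A\ltimes\Sigma I$, is the pullback $R=A\times_{A\ltimes\Sigma I}A$ of $\eta$ and the zero section.

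### 1.2. Previous results

For a square-zero extension, Barkan constructs a natural map $\theta_X:X\to\Sigma^2I\otimes_AX$. Let $\mathrm{Null}(\theta_X)$ be its space of null-homotopies, and $\mathrm{Null}_\theta$ the ∞-category of pairs $(X,h)$ with $h\in\mathrm{Null}(\theta_X)$. Each pair determines a map $\beta_h:X\to\Sigma I\otimes_AX$ of underlying objects of $\mathcal M$.

**Theorem (Barkan [Bar, §3.2]).** *The functor $L$ refines to a fully faithful functor $\mathcal M_R\to\mathrm{Null}_\theta$, $N\mapsto(LN,h_N)$. Its essential image consists of the $\beta$-torsion pairs: those with no nonzero map to any pair $(Y,g)$ for which $\beta_g$ is invertible.*

Suppose $A$ and $I$ are connective and $X$ is bounded below, for compatible t-structures with $\mathcal M$ separated. Barkan then deduces $\mathrm{Lift}(X)\simeq\mathrm{Null}(\theta_X)$, extending Grothendieck's classical criterion. For split extensions, being torsion means that a telescope vanishes ([Bar, §2]; see also [Ra]). For non-split extensions $\beta_h$ need not be $A$-linear, and that description is unavailable.

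Lowen [Lo] and Huybrechts–Thomas [HT] give derived lifting criteria under boundedness or perfectness assumptions. Lurie's patching theorem [SAG, 16.2.0.2] concerns connective modules. Its recent nonabelian generalization by Balderrama–Pstrągowski [BP] also specializes to connective modules.

Descent gives a second approach. Mathew [Ma, §3] proves descent along descendable maps of commutative algebras, using fully coherent descent data. Balmer [Bal] proves that descent data in the *homotopy category* are effective for a ring object whose base change functor is faithful. Square-zero extensions are usually not faithful: base change along $\mathbb Z/p^2\to\mathbb F_p$ kills multiplication by $p$.

### 1.3. New results

A *homotopy descent datum* on $X\in\mathcal M_A$ is a class $s\in[X,CX]$ such that
$$\varepsilon_X\circ s=1\ \text{ in }[X,X],\qquad Cs\circ s=\Delta_X\circ s\ \text{ in }[X,C^2X].\tag{1}$$
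No homotopies are chosen and no higher coherence is required. These data form an ordinary category $\mathrm{Desc}_1$, the coalgebras for $C$ on the homotopy category.

A lift $(N,\phi)$ gives the datum $s_{N,\phi}=C\phi\circ L\nu_N\circ\phi^{-1}$. Data of this form are called *effective*.

For a square-zero extension, a datum $s$ exhibits $X$ as a retract of $CX=L(GX)$. Restricting $h_{GX}$ to this retract gives a class $h(s)\in\pi_0\mathrm{Null}(\theta_X)$; see §5.3 for the formula.

**Theorem A.** *Let $R\to A$ be any square-zero extension and $X$ any $A$-module.*

1. *The map $(N,\phi)\mapsto s_{N,\phi}$ is a bijection from $\pi_0\mathrm{Lift}(X)$ to the set of solutions of (1).*
2. *The functor $\mathrm{Ho}\,\mathcal M_R\to\mathrm{Desc}_1$ is full, conservative and essentially surjective.*
3. *A pair $(X,h)$ is $\beta$-torsion if and only if $[h]=h(s)$ for a solution $s$ of (1), which is then unique. Thus Barkan's embedding is an equivalence onto the full subcategory*
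$$\{(X,h)\in\mathrm{Null}_\theta:\ [h]=h(s)\text{ for some }s\text{ satisfying (1)}\}.$$

We obtain this from a theorem about nilpotent extensions of any order. Call $R\to A$ a *thickening of length $n$* if it factors as
$$R=R_n\to R_{n-1}\to\dots\to R_0=A,$$
where each $R_k\to R_{k-1}$ is a square-zero extension by the restriction of an $(A,A)$-bimodule $I_k$. Equivalently,
$$R_k=R_{k-1}\times_{B_k}A,\qquad B_k=A\ltimes\Sigma I_k,\tag{2}$$
in algebras over $A$, where $A\to B_k$ is the zero section.

Examples are $R\to R/J$ for an ordinary ring with $J^{n+1}=0$, and $\tau_{\le n}R\to\pi_0R$ for a connective ring spectrum [HA, §7.4.1]. Every finite composite of square-zero extensions is a thickening of some length (Remark 7).

Let $\mathrm{Ho}_m\mathcal E$ denote the homotopy $m$-category of $\mathcal E$, obtained by $(m-1)$-truncating all mapping spaces. Let $\mathrm{Desc}_m$ be the category of coalgebras for the comonad induced by $L\dashv G$ on $\mathrm{Ho}_m\mathcal M_A$. Write
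$$\mathrm{Ho}_m\mathcal M_R\xrightarrow{K}\mathrm{Desc}_m\xrightarrow{U}\mathrm{Ho}_m\mathcal M_A$$
for the comparison and forgetful functors.

**Theorem B.** *Let $R\to A$ be a thickening of length $n\ge1$.*

1. *A homotopy descent datum is effective if and only if it underlies an object of $\mathrm{Desc}_n$. In particular, an $A$-module lifts if and only if it underlies an object of $\mathrm{Desc}_n$.*
2. *A class in $[LN,LN']$ comes from $[N,N']$ if and only if it underlies a morphism $KN\to KN'$ in $\mathrm{Desc}_n$.*
3. *For each $r\ge1$ there is a functor $S:\mathrm{Desc}_{n+r}\to\mathrm{Ho}_r\mathcal M_R$ such that $SK$ is equivalent to the truncation functor and $LS$ to the truncation of $U$.*

The same method applies to Milnor patching, with no surjectivity or connectivity assumption. Compare [SAG, 16.2.0.2] and [CL].

**Theorem C.** *Let $R=A_1\times_BA_2$ be any pullback of algebras. Form $\mathrm{Desc}_1$ using the base change functor $L:\mathcal M_R\to\mathcal M_{A_1}\times\mathcal M_{A_2}$. Then $\mathrm{Ho}\,\mathcal M_R\to\mathrm{Desc}_1$ is full, conservative and essentially surjective.*

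Finally, Theorems A and B are sharp in the following senses.

**Theorem D.**

1. *There are a square-zero extension $R\to A$ of ordinary algebras over a field, with $\dim R=12$, and an unbounded complex $X$ of $A$-modules, such that $\theta_X=0$ but $X$ does not lift.*
2. *There are a square-zero extension $R\to A$ and a finitely generated projective $A$-module $X$ such that the first equation in (1) is solvable but $X$ does not lift.*
3. *For every $n\ge2$, the length $n$ thickening $\mathbb Q[t]/t^{n+1}\to\mathbb Q$ has an object of $\mathrm{Desc}_{n-1}$ whose homotopy descent datum is not effective.*

The proof of effectivity has two steps. First we turn a descent datum into an object of a pullback of module categories. Then we resolve that object by $R$-modules, with connecting maps lying in a nilpotent ideal. This makes it a retract of an $R$-module. The last deduction is the familiar ghost argument, as in [Ch]. Among the positive results, only Theorem A(3) uses Barkan's theorem.

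## 2. Descent data of finite order

The functor $\mathrm{Ho}_m$ preserves finite products, hence natural transformations and adjunctions. A functor to $\mathrm{Ho}_m\mathcal E$ will also be regarded as a functor to $\mathrm{Ho}_r\mathcal E$ for $r\le m$.

Let $L:\mathcal C\rightleftarrows\mathcal D:G$ be an adjunction of stable ∞-categories, and form $\mathrm{Desc}_m$ as above. We use two standard facts about coalgebras, dual to facts about monads in [HA, §§4.2.3, 4.7.3] and [RV].

* We have $UK\simeq L$. The functor $KG$ is right adjoint to $U$, with counit $\varepsilon:UKG\simeq LG\to\mathrm{id}$.
* The functor $U$ creates any colimit that exists in $\mathrm{Ho}_m\mathcal D$.

Write $u_X:X\to KGUX$ for the unit. The homotopy descent datum *underlying* $X\in\mathrm{Desc}_m$ is $s_X=Uu_X$.

**Lemma 1.** *For any functors $H:\mathrm{Desc}_m\to\mathcal E$ and $f:\mathrm{Ho}_m\mathcal D\to\mathcal E$, restriction along $K$ is an equivalence*
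$$\mathrm{Nat}(H,fU)\simeq\mathrm{Nat}(HK,fL).$$
*If $H$ also factors through $U$, a transformation $H\to fU$ is invertible whenever its restriction is.*

*Proof.* The adjunction $U\dashv KG$ identifies the left side with $\mathrm{Nat}(HKG,f)$. The adjunction $L\dashv G$ identifies the right side with the same space. The two adjunctions have the same counit, so these identifications commute with restriction.

In particular, restriction is fully faithful on functors that factor through $U$. This gives the last claim. ∎

**Lemma 2.** *The category $\mathrm{Desc}_m$ has a zero object, and each unit $u_X$ has a cofiber*
$$X\xrightarrow{u_X}KGUX\xrightarrow{v}X'.$$
*The functor $U$ takes this sequence to a split short exact sequence.*

*Proof.* The object $KG0$ is terminal. Its underlying object is zero, so it is also initial.

The map $Uu_X$ has the retraction $\varepsilon$. Since $\mathcal D$ is stable, it is equivalent to a summand inclusion $Y\to Y\oplus Y'$. Truncation preserves finite coproducts, so this inclusion has cofiber $Y'$ in $\mathrm{Ho}_m\mathcal D$. The functor $U$ creates this cofiber. ∎

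## 3. Pullbacks of module categories

Let $T=T_1\times_BT_2$ be a pullback of algebras. Put
$$\mathcal N=\mathcal M_{T_1}\times_{\mathcal M_B}\mathcal M_{T_2},\qquad
\mathcal P_r=\mathrm{Ho}_r\mathcal M_{T_1}\times_{\mathrm{Ho}_r\mathcal M_B}\mathrm{Ho}_r\mathcal M_{T_2}.$$
There are evident functors $\Phi:\mathcal M_T\to\mathcal N$ and $\Pi_r:\mathcal N\to\mathcal P_r$.

The category $\mathcal N$ is stable. Write $M_1,M_2,M_B$ for the components of $M\in\mathcal N$. Mapping spectra in $\mathcal N$ are pullbacks, so there is an exact sequence, natural in both variables,
$$[\Sigma M_B,M'_B]\xrightarrow{\partial}[M,M']\to[M_1,M_1']\oplus[M_2,M_2'].\tag{3}$$

The next lemma is well known; see for instance [Bar, §3.2].

**Lemma 3.** *The functor $\Phi$ is fully faithful, and its essential image is a thick subcategory.*

*Proof.* The right adjoint of $\Phi$ sends $M$ to $M_1\times_{M_B}M_2$. The unit at $N$ is obtained by applying the exact functor $-\otimes_TN$ to the equivalence $T\simeq T_1\times_BT_2$, so it is invertible. The image consists of the objects at which the counit is invertible, and these form a thick subcategory. ∎

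**Lemma 4.** *For $r\ge1$, the functor $\Pi_r$ is essentially surjective and surjective on homotopy classes of maps. For $r\ge2$, it induces an equivalence $\mathrm{Ho}_{r-1}\mathcal N\simeq\mathrm{Ho}_{r-1}\mathcal P_r$.*

*Proof.* An object of $\mathcal P_r$ consists of two modules and an equivalence in $\mathrm{Ho}_r\mathcal M_B$. This equivalence lifts to $\mathcal M_B$, which proves essential surjectivity.

On mapping spaces, $\Pi_r$ has the form
$$E_1\times_EE_2\to\tau_{\le r-1}E_1\times_{\tau_{\le r-1}E}\tau_{\le r-1}E_2.$$
Each fiber is the pullback of a cospan of $(r-1)$-connected spaces. It is therefore $(r-2)$-connected, and in particular nonempty. Both remaining claims follow. ∎

Say that an exact functor $W$ has *index $\le e$* if every composite of $e$ maps, each killed by $W$, is null. Such a functor is conservative: if $WM=0$, then $1_M=(1_M)^e=0$.

**Lemma 5.**

1. *For every pullback of algebras, $(\mathrm{pr}_1,\mathrm{pr}_2):\mathcal N\to\mathcal M_{T_1}\times\mathcal M_{T_2}$ has index $\le2$.*
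2. *For the pullback (2), both $\mathrm{pr}_2:\mathcal N\to\mathcal M_A$ and base change $\mathcal M_{R_k}\to\mathcal M_A$ have index $\le k+1$.*
3. *Base change along the projection $B_k\to A$ is conservative.*

*Proof.* Suppose $f$ is killed by both projections and $g_B=0$. By (3) we can write $f=\partial z$, and then
$$gf=\partial(g_Bz)=0.\tag{4}$$
This proves part 1.

For part 2, induct on $k$. Base change along $R_0=A$ has index $\le1$. Let $q:R_{k-1}\to A$ be the structure map. Base changing the gluing equivalence along $B_k\to A$ gives $q_!\mathrm{pr}_1\simeq\mathrm{pr}_2$.

By induction, a composite of $k$ maps killed by $\mathrm{pr}_2$ is therefore also killed by $\mathrm{pr}_1$. By (4), composing with one more map killed by $\mathrm{pr}_2$ gives zero. The claim for $\mathcal M_{R_k}$ follows from Lemma 3.

Finally, $B_k=A\times_{A\ltimes\Sigma^2I_k}A$ is a thickening of $A$ of length one. So part 3 follows from part 2. ∎

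## 4. The effectivity argument

Keep the notation of §3. Let $W:\mathcal N\to\mathcal D$ be either $\mathrm{pr}_2$ or $(\mathrm{pr}_1,\mathrm{pr}_2)$. In both cases the functor $M\mapsto M_B$ factors through $W$. Also, $W$ induces a functor $\mathcal P_1\to\mathrm{Ho}\,\mathcal D$, which we again call $W$.

Let $R\to T$ be an algebra map, with base change functor $L_T$. Form $\mathrm{Desc}_m$ for the left adjoint $L=W\Phi L_T$.

**Proposition 6.** *Assume that $W$ has finite index. Suppose given a functor $S':\mathrm{Desc}_m\to\mathcal P_1$ with $WS'=U$, and an isomorphism $S'K\cong\Pi_1\Phi L_T$ that $W$ takes to the canonical isomorphism $UK\cong L$.*

1. *If $M\in\mathcal N$ and $\Pi_1M\cong S'X$ for some $X\in\mathrm{Desc}_m$, then $M$ lies in the essential image of $\Phi$.*
2. *If $R=T$, then $s_X$ is effective for every $X\in\mathrm{Desc}_m$. Moreover, for every morphism $f:KN\to KN'$ there is a map $g:N\to N'$ with $Lg=Uf$ in $[LN,LN']$.*

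*Proof.* Call $M$ *admissible* if it satisfies the hypothesis of part 1.

**Claim.** Every admissible $M$ sits in a cofiber sequence
$$M\to Z\to M'\xrightarrow{w}\Sigma M$$
with $Z$ in the image of $\Phi$, with $M'$ admissible, and with $Ww=0$.

Apply $S'$ to the sequence of Lemma 2. By Lemma 4, the result lifts to maps
$$M\xrightarrow{i}Z\xrightarrow{j}M'$$
in $\mathcal N$, where $Z=\Phi L_TGUX$ and $M'$ is admissible. The pair $(Wi,Wj)$ is a split short exact sequence.

The composite $vu_X$ factors through $0$. Also $S'0$ is zero, because any preimage of it in $\mathcal N$ is killed by the conservative functor $W$. Hence both projections kill $ji$. By (3), we have $ji=\partial z$ for some $z:\Sigma M_B\to M'_B$.

Since $Wi$ is a split monomorphism, so is $i_B$. Thus $z=z'\circ\Sigma i_B$ for some $z':\Sigma Z_B\to M'_B$. Naturality of $\partial$ gives
$$(j-\partial z')\circ i=0.$$
Replace $j$ by $j-\partial z'$. This does not change $Wj$.

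Now $j$ factors through a map $\bar\jmath:\mathrm{cofib}(i)\to M'$. Both $W\mathrm{cofib}(i)$ and $WM'$ are cokernels of the split monomorphism $Wi$ in $\mathrm{Ho}\,\mathcal D$. So $W\bar\jmath$ is invertible, and hence so is $\bar\jmath$. The resulting boundary map $w$ is killed by $W$ because $Wi$ splits. This proves the claim.

Let $W$ have index $\le e$. Iterating the claim gives maps
$$\Sigma^{-e}M^{(e)}\to\dots\to\Sigma^{-1}M^{(1)}\to M,$$
each killed by $W$ and each with cofiber in the image of $\Phi$. The cofiber of their composite also lies in this image. The composite is null, so $M$ is a retract of that cofiber. Lemma 3 now gives part 1.

Suppose $R=T$. The functor $\Pi_1\Phi$ is surjective on homotopy classes of maps, by Lemmas 3 and 4. Given $f:KN\to KN'$, write $S'f=\Pi_1\Phi g$. Applying $W$ gives $Uf=Lg$.

Finally, let $X\in\mathrm{Desc}_m$. By Lemma 4 and part 1, there is an isomorphism $\Pi_1\Phi N\cong S'X$ for some $N\in\mathcal M_R$. Applying $W$ gives $\phi:LN\simeq UX$. The composite
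$$\Pi_1\Phi N\cong S'X\xrightarrow{S'u_X}S'KGUX\cong\Pi_1\Phi(GUX)$$
comes from a map $g:N\to GUX$, and $Lg=s_X\phi$. The adjoint of $g$ is $\varepsilon s_X\phi=\phi$, so $g=G\phi\circ\nu_N$. Therefore
$$s_X\phi=Lg=C\phi\circ L\nu_N.$$
This says that $s_X=s_{N,\phi}$. ∎

## 5. Proofs of Theorems A, B and C

### 5.1. Proof of Theorem B

Fix $m\ge n$, and form $\mathrm{Desc}_m$ for $R\to A$. An *$r$-realization over $R_k$* is a functor
$$S:\mathrm{Desc}_m\to\mathrm{Ho}_r\mathcal M_{R_k}$$
together with equivalences $SK\simeq L_{R_k}$ and $A\otimes_{R_k}S\simeq U$. No compatibility between the two equivalences is required. The functor $U$ is an $m$-realization over $R_0=A$.

Suppose $S$ is an $r$-realization over $R_{k-1}$, with $r\ge1$. Apply §3 to the pullback (2), and name the maps
$$a:R_{k-1}\to B_k,\qquad b:A\to B_k,\qquad c:B_k\to A.$$
The commutativity of (2) gives an equivalence
$$\alpha_0:a_!SK\simeq a_!L_{R_{k-1}}\simeq b_!L\simeq b_!UK.$$
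By Lemma 1, it extends to a transformation $\alpha:a_!S\to b_!U$.

The source and target of $c_!\alpha$ are both equivalent to $U$, and its restriction along $K$ is invertible. So $c_!\alpha$ is invertible by Lemma 1. By Lemma 5(3), $\alpha$ is invertible. We obtain a functor
$$S'=(S,U,\alpha):\mathrm{Desc}_m\to\mathcal P_r.$$
By construction $\mathrm{pr}_2S'=U$. Since $\alpha$ restricts to $\alpha_0$, there is an equivalence $S'K\simeq\Pi_r\Phi L_{R_k}$ whose second component is the canonical one.

By Lemma 5(2), Proposition 6 applies to the composite of $S'$ with $\mathcal P_r\to\mathcal P_1$, taking $W=\mathrm{pr}_2$. Hence every preimage in $\mathcal N$ of an object $S'X$ lies in the image of $\Phi$.

If $r\ge2$, Lemma 4 gives a functor
$$\mathrm{Desc}_m\xrightarrow{S'}\mathcal P_r\to\mathrm{Ho}_{r-1}\mathcal P_r\simeq\mathrm{Ho}_{r-1}\mathcal N.$$
We have just shown that it lands in the full subcategory $\mathrm{Ho}_{r-1}\mathcal M_{R_k}$. It is therefore an $(r-1)$-realization over $R_k$.

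If $m>n$, repeating this step $n$ times gives an $(m-n)$-realization over $R$. This proves part 3.

If $m=n$, the first $n-1$ steps give a $1$-realization over $R_{n-1}$. The construction of $S'$ still applies to the last square, where $T=R_n=R$. Proposition 6(2) gives the "if" directions of parts 1 and 2. The converses follow by applying $K$. ∎

**Remark 7.** Let $R'\to A$ be a thickening, and let $R\to R'$ be a square-zero extension by an arbitrary bimodule $J$. Then $R\to A$ is a thickening.

Indeed, the bimodule $R'$ has a finite filtration with quotients restricted from $(A,A)$-bimodules. Hence so does $J=R'\otimes_{R'}J\otimes_{R'}R'$. Given a fiber sequence $J'\to J\to J''$, let $R''$ be the induced extension of $R'$ by $J''$. Pasting pullbacks gives $R=R''\times_{R'\ltimes\Sigma J'}R'$, so $R\to R''$ is a square-zero extension by $J'$. Now induct on the length of the filtration.

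### 5.2. Proof of Theorem C

Write $U=(U_1,U_2)$, and let $a:A_1\to B$ and $b:A_2\to B$ be the given maps. By Lemma 1, the canonical equivalence $a_!U_1K\simeq b_!U_2K$ extends to an equivalence $\alpha:a_!U_1\simeq b_!U_2$.

Apply Proposition 6(2) to $S'=(U_1,U_2,\alpha)$ and $W=(\mathrm{pr}_1,\mathrm{pr}_2)$, using Lemma 5(1). This gives fullness and essential surjectivity. Conservativity follows from Lemmas 3 and 5(1). ∎

### 5.3. Proof of Theorem A

Part 2 is Theorem B(1) and B(2) for $n=1$, together with Lemma 5(2).

The map in part 1 is surjective because every datum is effective. If $s_{N,\phi}=s_{N',\phi'}$, then $\phi'^{-1}\phi$ is a morphism of descent data. By part 2 it equals $Lg$ for an equivalence $g:N\to N'$. So the two lifts are equivalent, and the map is injective.

For part 3, let $FX$ be the fiber of $\theta_X$. Then $\mathrm{Null}(\theta_X)$ is the fiber of
$$\mathrm{Map}(X,FX)\to\mathrm{Map}(X,X)$$
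over the identity. If this fiber is nonempty, the displayed map has a section. Hence $\pi_0\mathrm{Null}(\theta_X)$ is the subset of $[X,FX]$ consisting of the sections of $FX\to X$.

In these terms, Barkan's null-homotopies are sections $h_N:LN\to FLN$, natural in $N$. The class defined in the introduction is
$$h(s)=F\varepsilon_X\circ h_{GX}\circ s.$$
Naturality and the triangle identity give
$$h(L\nu_N)=F\varepsilon_{LN}\circ h_{GLN}\circ L\nu_N=F(\varepsilon_{LN}\circ L\nu_N)\circ h_N=h_N.$$
So the bijection of part 1 identifies $s\mapsto h(s)$ with the map $\pi_0\mathrm{Lift}(X)\to\pi_0\mathrm{Null}(\theta_X)$ induced by Barkan's embedding. By his theorem, this map is injective and its image consists of the $\beta$-torsion classes. ∎

Here is a consequence whose statement does not mention descent.

**Corollary 8.** *Let $R\to A$ be a square-zero extension and $g:N\to N'$ a map of $R$-modules. Suppose $Lg$ factors as a split epimorphism $q:LN\to X$ followed by a split monomorphism $i:X\to LN'$. Then $X$ lifts.*

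*Proof.* Choose a section $\sigma$ of $q$, and put $s=Cq\circ L\nu_N\circ\sigma$. Then $Ci\circ s=L\nu_{N'}\circ i$. The maps $i$ and $C^2i$ are split monomorphisms, so equations (1) for $L\nu_{N'}$ imply equations (1) for $s$. Apply Theorem A. ∎

In contrast, a summand of a liftable module need not lift, as §6.2 shows.

## 6. Proof of Theorem D

### 6.1. The classical obstruction does not suffice

Over a field, take the quiver with vertex idempotents $e_1,e_2,e_3$, arrows
$$a=e_2ae_1,\qquad b=e_3be_2,\qquad c=e_3ce_1,$$
and a loop $t_i$ at each vertex. Put $t=t_1+t_2+t_3$. Let $R$ be its path algebra modulo
$$t^2=0,\qquad ta=at,\qquad tb=bt,\qquad tc=0,\qquad ba=ct.$$
The degree two part has basis $at,bt,ct$, and all paths of length three vanish. So $\dim R=3+6+3=12$.

The ideal $I=(t)$ has basis $t_1,t_2,t_3,at,bt,ct$, and $I^2=0$. The algebra $A=R/I$ is a quotient of the path algebra of an acyclic quiver, so it has finite global dimension. Every complex of projective $A$-modules is therefore K-projective.

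Put $\delta=a+b+c$, so that $\delta^2=0$ in $A$. Let
$$X=(\cdots\to A\xrightarrow{\cdot\delta}A\xrightarrow{\cdot\delta}A\to\cdots).$$
The differential has rank $2$ and $\dim A=6$, so $X$ is not acyclic.

**Lifts of the differential.** Any degreewise lift is given by right multiplication by elements
$$\delta_j\equiv\delta+x_jt_1+y_jt_2+z_jt_3\pmod{\mathrm{rad}^2R},\qquad j\in\mathbb Z,$$
with scalars $x_j,y_j,z_j$. We compute
$$\delta_{j+1}\delta_j=(x_j+y_{j+1})\,at+(y_j+z_{j+1})\,bt+(1+x_j)\,ct.$$
Thus these elements define a complex exactly when $(x_j,y_j,z_j)=(-1,1,-1)$ for all $j$.

In that case $R\delta_j$ contains
$$a\delta_j=-at,\qquad b\delta_j=bt+ct,\qquad c\delta_j=-ct.$$
It also contains the three elements $e_i\delta_j$, which are independent modulo $\mathrm{rad}^2R$. So each differential has rank at least $6$. We conclude that degreewise free lifts of $X$ exist, and that all of them are acyclic.

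**There is no derived lift.** Over a finite-dimensional algebra, every complex of projectives is the sum of a contractible complex and a *minimal* one, whose differentials have image in the radical. A homotopy equivalence between minimal complexes is an isomorphism.

If $N$ were a lift of $X$, we could represent it by a minimal K-projective complex of projectives $P$. Then $P/IP$ and $X$ are minimal, K-projective and quasi-isomorphic, hence isomorphic. Since $I$ is nilpotent, $P$ is a degreewise free lift of $X$. It is therefore acyclic. This gives $N=0$ and hence $X\simeq0$, a contradiction.

**The obstruction vanishes.** Let $X^{(j)}$ be the quotient complex of $X$ in homological degrees $\ge-j$. It lifts to a bounded below complex of free $R$-modules, and this is a derived lift. So $\theta_{X^{(j)}}=0$. By naturality, $\theta_X$ lies in the kernel of
$$\mathrm{Ext}^2_A(X,I\otimes_AX)\to\lim_j\mathrm{Ext}^2_A(X,I\otimes_AX^{(j)}).\tag{5}$$

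For a degreewise finite-dimensional complex $Y$ with linear dual $Y^\vee$, the groups $\mathrm{Ext}_A^*(X,Y)$ are dual to the homology groups of $Y^\vee\otimes_AX$. Moreover,
$$(I\otimes_AX)^\vee=\operatorname*{colim}_j\,(I\otimes_AX^{(j)})^\vee.$$
Tensor products and homology commute with filtered colimits, so (5) is an isomorphism. Hence $\theta_X=0$. ∎

### 6.2. The quadratic equation is needed

We use Jouanolou's affine bundle over $\mathbb P^1_{\mathbb Q}$. Let $Y$ be the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$. The diagonal is ample, so $Y=\operatorname{Spec}A$ is affine. Also $\operatorname{Pic}Y=\mathbb Z^2/(1,1)\ne0$.

The first projection $f:Y\to\mathbb P^1$ is a Zariski locally trivial $\mathbb A^1$-bundle. In characteristic zero we therefore have an exact sequence
$$0\to\mathcal O_{\mathbb P^1}\to f_*\mathcal O_Y\xrightarrow{d}f_*\Omega^1_{Y/\mathbb P^1}\to0.$$
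Since $H^1(\mathbb P^1,\mathcal O)=0$, taking global sections gives an exact sequence
$$0\to\mathbb Q\to A\xrightarrow{d}\Omega\to0.$$
Thus $\mathbb Q\to A$ is the square-zero extension by $I=\Sigma^{-1}\Omega$ classified by the derivation $d$.

The liftable modules are exactly the sums of shifts of $A$. So a nontrivial line bundle $X$ does not lift. However, $X$ is a retract of a free module, and free modules lift. Hence $\varepsilon_X$ is a retract of a split epimorphism, and it has a section. ∎

### 6.3. The bound $n$ is optimal

Put $k=\mathbb Q$, and work with augmented $\mathbb E_\infty$-algebras over $k$. For such an algebra $E$, let $\check C(E)=k^{\otimes_E(\bullet+1)}$ be the Čech nerve of $E\to k$. Write $\check C_{\le n}(E)$ for its restriction to cosimplicial degrees $\le n$.

The Beck–Chevalley equivalences for base change survive truncation. So the usual comparison between coalgebras and Čech descent data (the dual of [HA, Theorem 4.7.5.2]) gives
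$$\mathrm{Desc}_m(E\to k)\simeq\operatorname{Tot}\mathrm{Ho}_m\mathrm{Mod}_{\check C(E)},$$
compatibly with passage to underlying homotopy descent data.

The $m$-categories form an $(m+1)$-category, so this totalization is already computed in degrees $\le m+1$. Consequently the diagram
$$\mathrm{Desc}_{n-1}(E\to k)\to\mathrm{Desc}_1(E\to k)\to\mathrm{Ho}\,\mathrm{Mod}_k\tag{6}$$
depends only on $\check C_{\le n}(E)$.

**Two algebras with the same truncated nerve.** Let $P=k[t]$. Form $P\otimes_{k[u]}k$ along the two maps $u\mapsto t^{n+1}$ and $u\mapsto0$. The results are
$$R=k[t]/t^{n+1}\qquad\text{and}\qquad R'=P\otimes_k\Lambda,$$
where $\Lambda$ is exterior on a class $e$ of degree $1$.

The fiber of $P\to\operatorname{Tot}_n\check C(P)$ is $(tP)^{\otimes_P(n+1)}=t^{n+1}P$ [MNN, Proposition 2.14]. So this partial totalization is $P/t^{n+1}$.

The coaugmented Čech nerve is left Kan extended from degrees $-1$ and $0$. Hence maps $\check C_{\le n}(k[u])\to\check C_{\le n}(P)$ correspond to augmented maps
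$$k[u]\to\operatorname{Tot}_n\check C(P)=P/t^{n+1}.$$
Our two maps $k[u]\to P$ agree in $P/t^{n+1}$, so they induce homotopic maps of truncated nerves. Since $\check C$ preserves pushouts, we obtain
$$\check C_{\le n}(R)\simeq\check C_{\le n}(R').$$
Thus the diagrams (6) for $R$ and $R'$ are equivalent.

**An indecomposable datum for $R'$.** Let $N'=\mathrm{cofib}(e:\Sigma R'\to R')$. Its base change is $LN'=k\oplus\Sigma^2k$. Let $g:N'\to k$ be the tensor product of $P\to k$ and $\Lambda/e\to k$, where $\Lambda/e$ is the cofiber of $e$ on $\Lambda$.

The map $Lg$ is the tensor product of
$$k\to k\otimes_Pk\qquad\text{and}\qquad k\otimes_\Lambda(\Lambda/e)\to k\otimes_\Lambda k.$$
The second map is an isomorphism on $\pi_2$, because the fiber of $\Lambda/e\to k$ is $\Sigma^3k$. Hence $Lg$ is nonzero on $\pi_2$.

If the homotopy descent datum of $N'$ decomposed nontrivially, one summand would have underlying object $\Sigma^2k$. Then $Kg$ would restrict to a nonzero morphism from that summand to $KGk$. By adjunction, such morphisms form the group $[\Sigma^2k,k]=0$. So the datum is indecomposable.

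Transporting $KN'$ across (6) gives an object of $\mathrm{Desc}_{n-1}(R\to k)$ whose homotopy descent datum is indecomposable, with underlying object $k\oplus\Sigma^2k$.

**This datum is not effective for $R$.** Suppose $k\otimes_RN\simeq k\oplus\Sigma^2k$. The fiber $tR\otimes_RN$ of $N\to k\otimes_RN$ has a finite filtration by copies of $k\oplus\Sigma^2k$. So its homotopy lies in even degrees, and $\pi_*N\to\pi_*(k\otimes_RN)$ is surjective.

Lifting the two generators gives a map $R\oplus\Sigma^2R\to N$ that becomes invertible after base change. It is an equivalence by Lemma 5(2). Thus every effective datum on $k\oplus\Sigma^2k$ is decomposable, and the transported datum is not effective. ∎
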